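\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{global-theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eop}{\ \hfill $\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\Hhh}{{\mathfrak H}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Rank two representations and Poincar\'e series]{On rank two representations of quasiprojective fundamental groups and Poincar\'e series}
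\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Corlette and Simpson that a Zariski-dense representation of a quasiprojective fundamental group into $SL(2,\cc)$, quasi-unipotent at infinity, is pulled back from a DM-curve or from a polydisk Shimura modular stack. Harmonic maps to trees and the Lefschetz theorem for one-forms are replaced by bounded harmonic functions and Poincar\'e series.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth connected complex quasiprojective variety $X$ of dimension $n$ and a point $x\in X$. Put $\Gamma:=\pi_1(X,x)$, and let $\Xt$ be the universal covering. Choose a smooth projective compactification $\Xb$ whose boundary $D=\sum D_i$ has simple normal crossings, and let $\gamma_i$ be a small loop around $D_i$. A representation $\rho:\Gamma\to SL(2,\cc)$ is {\em quasi-unipotent at infinity} if all eigenvalues of the $\rho(\gamma_i)$ are roots of unity. It is {\em Zariski-dense} if its image lies in no proper algebraic subgroup. Corlette and Simpson \cite{CS} classified the representations with these two properties. Our purpose is to prove their classification by simpler means.

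Three further properties enter. We say that $\rho$ {\em factors through a DM-curve} if it is the pullback of a representation by an algebraic map from $X$ to a smooth one-dimensional Deligne-Mumford stack. It is {\em integral} if its traces are algebraic integers. Finally, let $R(\rho)$ be the affine variety of representations sending each $\gamma_i$ into the closure of the conjugacy class of $\rho(\gamma_i)$. Then $\rho$ is {\em rigid} if it gives an isolated point of $R(\rho)/\!/SL(2)$.

\begin{global-theorem}[Corlette-Simpson]
\label{first}
Let $\rho:\Gamma\to SL(2,\cc)$ be Zariski-dense and quasi-unipotent at infinity. If $\rho$ does not factor through a DM-curve, then it is integral and rigid, and it underlies a polarized complex variation of Hodge structure.
\end{global-theorem}

The variations attached to the Galois conjugates of $\rho$ fit together into a map to one of the {\em polydisk Shimura modular stacks}, whose definition is recalled in \S\ref{sec-shimura}. This gives the classification.

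\begin{global-theorem}[Corlette-Simpson]
\label{second}
Let $\rho:\Gamma\to SL(2,\cc)$ be Zariski-dense and quasi-unipotent at infinity. Then $\rho$ factors through a DM-curve, or it is the pullback of a tautological representation by an algebraic map from $X$ to a polydisk Shimura modular DM-stack.
\end{global-theorem}

The main difficulty is to show that an unbounded Zariski-dense representation into $SL(2)$ over a nonarchimedean local field factors through a curve. In \cite[\S\S 4--5]{CS} one constructs a map of finite energy to the Bruhat-Tits tree by a case analysis along $D$, and deforms it to a pluriharmonic map using the existence and regularity theory of Gromov and Schoen \cite{GS}. One then passes to a spectral covering, extends the Lefschetz theorem of \cite{lefschetz} to open varieties, and descends the resulting fibration. Rigidity needs in addition a reduction to characteristic $p$ and a finiteness theorem for maps to orbicurves.

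Breiner, Dees and Mese \cite{BDM} point out that the reduction to characteristic $p$ can be avoided by using harmonic maps to trees which are not locally finite. The harmonic map method has also been extended to buildings of any rank \cite{BDDM} \cite{CDY}. Loray, Pereira and Touzet \cite{LPT} removed the hypothesis at infinity, taking the quasi-unipotent case from \cite{CS}.

We use the tree only as an index set. To each edge $e$ we attach a bounded real harmonic function $h_e$ on $\Xt$, by the ordinary Dirichlet principle. Since functions can be added, the behaviour along $D$ is handled by a partition of unity. An integration by parts shows that the forms $\partial h_e$ are holomorphic and pointwise proportional. The Poincar\'e series
$$
\sum_e(\partial h_e)^{2k},\qquad k\geq 1,
$$
are then algebraic, and their ratios give the map to a curve directly on $X$. This is done in full in \S\S\ref{sec-harmonic}--\ref{sec-poincare}. Integrality follows, and it implies rigidity because there are only countably many algebraic integers. None of the steps of \cite{CS} listed above is needed.

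Several of the ideas are borrowed. The use of $L^2$ harmonic forms on coverings to produce fibrations, and the cup product lemma, are due to Gromov \cite{Gromov1} \cite{Gromov2}, see also \cite{ABR} \cite{DG}. The closest earlier work is that of Napier and Ramachandran \cite{NR1} \cite{NR2}, who used harmonic functions to reprove the Gromov-Schoen theorem on tree actions for compact K\"ahler manifolds. They obtain their fibrations from compact leaves, under hypotheses such as bounded geometry which fail for a metric with cusps. Here the Poincar\'e series take the place of that argument. Poincar\'e series of $L^2$ forms also go back to \cite{Gromov2}, see \cite{Kollar} \cite{BC}. Their application to the forms indexed by a tree is, as far as we know, new.

Apart from textbook material, two results are quoted without proof: the existence and basic properties of pluriharmonic metrics on complex local systems (Theorem \ref{metric}), and the theorems of Baily and Borel (Theorem \ref{borel}). The proof in \cite{CS} relies on the same two theories. Neither is used for integrality or rigidity.

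\section{Factorization}
\label{sec-factor}

It is convenient to work with a birational form of factorization. For a representation $\rho:\Gamma\to SL(2,K)$ over a field of characteristic zero, put $N(\rho):=\rho^{-1}\{\pm1\}$. Say that $\rho$ is {\em fibred} if there are a dense Zariski open set $U\subset X$ and a morphism $f:U\to C$ to a smooth curve, such that $f_*:\pi_1(U)\to\pi_1(C)$ is surjective and its kernel maps into $N(\rho)$. When $n=1$ every representation is fibred.

\begin{lemma}
\label{kernel}
Let $\rho,\rho'$ be representations of $\Gamma$ into $SL(2)$ over two fields of characteristic zero, with $N(\rho')\subset N(\rho)$. If $\rho$ is Zariski-dense and not fibred, then so is $\rho'$.
\end{lemma}
{\em Proof:} If $\rho'$ is fibred then so is $\rho$, by definition. A subgroup of $SL(2)$ in characteristic zero fails to be Zariski-dense exactly when it is virtually solvable, and this property passes from $\Gamma/N(\rho')$ to its quotient $\Gamma/N(\rho)$.
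\eop

\begin{lemma}
\label{extend}
A fibred Zariski-dense representation $\rho:\Gamma\to SL(2,\cc)$ factors through a DM-curve.
\end{lemma}
{\em Proof:} Over $U$, the projectivization of $\rho$ is the pullback of some $\tau:\pi_1(C)\to PSL(2,\cc)$. Fill in each puncture of $C$ at which $\tau$ has monodromy of finite order $m$ by an orbifold point of index $m$. This gives an orbicurve $Y$, and $\tau$ descends to $\Lambda:=\pi_1(Y)$. Since $\tau$ is Zariski-dense, $\Lambda$ is not virtually abelian. By uniformization \cite{BN}, $Y=[\Delta/\Lambda]$ with $\Delta$ the unit disc.

The kernel of the surjection $\pi_1(U)\to\Gamma$ is normally generated by loops $\mu$ bounding small discs transverse to $X-U$. On such a disc $f$ extends to a map to the completion of $C$, so $f_*\mu$ is trivial or conjugate to a power of a loop around a puncture. As $\tau(f_*\mu)=1$, the choice of indices makes $f_*\mu$ trivial in $\Lambda$. Thus $f_*$ induces $\varphi:\Gamma\to\Lambda$, and $f$ lifts to a $\varphi$-equivariant holomorphic map from the inverse image of $U$ in $\Xt$ to $\Delta$. By Riemann's extension theorem and the maximum principle, the lift extends to $\Xt\to\Delta$.

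Put $\Lambda':=\Lambda\times_{PSL(2,\cc)}SL(2,\cc)$. Our map is equivariant for $(\varphi,\rho):\Gamma\to\Lambda'$. It therefore defines an analytic map $X\to[\Delta/\Lambda']$, which pulls back the second projection of $\Lambda'$ to $\rho$.

It remains to see that this map is algebraic. By Selberg's lemma $\Lambda'$ has a torsion-free normal subgroup $\Lambda_0$ with finite quotient $G$. Then $C_0:=\Delta/\Lambda_0$ is a finite branched covering of $Y^{\rm coarse}$, and $[\Delta/\Lambda']=[C_0/G]$. Our map consists of a $G$-covering $X_0\to X$ and an equivariant holomorphic map $X_0\to C_0$. Both $X_0$ and $C_0$ are algebraic by Riemann's existence theorem. The composite $X_0\to Y^{\rm coarse}$ is holomorphic and rational, hence regular. The graph of $X_0\to C_0$ is a union of irreducible components of the $n$-dimensional variety $X_0\times_{Y^{\rm coarse}}C_0$, so it is algebraic too.
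\eop

\section{Construction of pluriharmonic functions}
\label{sec-harmonic}

The following assumptions are in force in this section and the next.

\begin{hypothesis}
\label{unbounded}
We have $n\geq2$, the field $K$ is a finite extension of $\qq_p$, and $\rho:\Gamma\to SL(2,K)$ is Zariski-dense and quasi-unipotent at infinity. There is an element $g\in\Gamma$ with $|\Tr\rho(g)|>1$.
\end{hypothesis}

Through $\rho$, the group $\Gamma$ acts on the Bruhat-Tits tree $\Tt$ of classes of lattices in $K^2$ \cite{Serre}. The tree is locally finite and its space of ends is $\pp^1(K)$. There are no inversions, so a subgroup with a finite orbit fixes a vertex. The element $g$ translates along an axis, which lies in every nonempty $g$-invariant subtree. By Zariski-density, every $\Gamma$-orbit in $\pp^1(K)$ is infinite.

Let $E$ be the set of oriented edges. For $e\in E$ let $H_e$ be the half-tree into which $e$ points, $\one_e$ the characteristic function of its set of vertices, and $\Gamma_e$ the stabilizer of $e$. Put $X_e:=\Gamma_e\backslash\Xt$.

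Fix a K\"ahler form $\omega_0$ on $\Xb$, and a complete K\"ahler form $\omega\geq\omega_0$ of finite volume on $X$, for example one of Poincar\'e type. Norms and integrals on $X$ and its coverings refer to $\omega$. For a function $F\geq0$ on $X_e$ we have
\begin{equation}
\label{unfold}
\int_{X_e}F=\int_X\ \sum_{\gamma\in\Gamma/\Gamma_e}F\circ\gamma^{-1}.
\end{equation}

\subsection{Initial functions}

\begin{lemma}
\label{initial}
There are smooth functions $u_e:\Xt\to[0,1]$, for $e\in E$, such that:
\newline
(a)\, $u_{\gamma e}=u_e\circ\gamma^{-1}$ for all $\gamma\in\Gamma$;
\newline
(b)\, $\sum_e|du_e|^2$ is bounded;
\newline
(c)\, given a compact set $B\subset\Xt$ and a vertex $o$, we have $u_e|_B\equiv\one_e(o)$ for all but finitely many $e$.
\end{lemma}
{\em Proof:} Cover $\Xb$ by finitely many polydiscs $U_j$ in which $D$ is a union of coordinate hyperplanes. Let $\{\chi_j\}$ be a smooth partition of unity on $\Xb$ with compact supports $S_j\subset U_j$. Let $W$ run through the connected components of the inverse images of the $U_j\cap X$ in $\Xt$, each labelled by its index $j$. Let $\chi_W$ be the pullback of $\chi_j$ to $W$, extended by zero.

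The stabilizer of $W$ acts on $K^2$ through a group generated by finitely many commuting quasi-unipotent matrices. These generate a finite $\Oo_K$-algebra, so they preserve a lattice. We can therefore choose vertices $v_W$ with $v_{\gamma W}=\gamma v_W$. Put
$$
u_e:=\sum_W\one_e(v_W)\,\chi_W .
$$
Property (a) is clear. Property (c) holds because $B$ meets finitely many of the supports, and a finite set of vertices is separated by only finitely many edges.

The compact set $S_i\cap S_j$ is covered by finitely many connected open subsets of $U_i\cap U_j$, and these stay connected when $D$ is removed. So the pairs $(W,W')$ for which the supports of $\chi_W$ and $\chi_{W'}$ meet fall into finitely many $\Gamma$-orbits. For these pairs the distance from $v_W$ to $v_{W'}$ is therefore bounded. A point of $\Xt$ lies in the support of at most one $\chi_W$ for each $j$, and $du_e$ vanishes there unless $e$ separates two of the corresponding vertices. Hence the number of nonzero terms in (b) is bounded. Finally $|du_e|\leq\sum_j|d\chi_j|$, which is bounded since $\omega\geq\omega_0$.
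\eop

By \eqref{unfold} and the finiteness of the volume, $u_e$ has finite energy on $X_e$. Let $\Ff_e$ be the affine space of functions $u_e+\phi$ on $X_e$, where $\phi$ is real, Lipschitz and compactly supported. We will minimize the norm $\|d\psi\|$ in $L^2(X_e)$ over $\psi\in\Ff_e$.

\subsection{A lower bound for the energy}

The next proof adapts the usual flow argument for the transience of a binary tree, cf.\ \cite{Lyons}.

\begin{lemma}
\label{positive}
If $e$ lies on the axis of $g$, then $\inf_{\psi\in\Ff_e}\|d\psi\|>0$.
\end{lemma}
{\em Proof:} Fix a small ball $B\subset\Xt$. For $\psi\in\Ff_e$, define a function $\widehat\psi$ on the orbit $\Gamma e$ by letting $\widehat\psi(\gamma e)$ be the mean of $\psi\circ\gamma^{-1}$ over $B$. Since $\psi-u_e$ has compact support in $X_e$, Lemma \ref{initial}(c) shows that for any vertex $o$,
\begin{equation}
\label{boundary}
\widehat\psi(e')=\one_{e'}(o)\quad\mbox{for all but finitely many }e'\in\Gamma e.
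\end{equation}
For $s\in\Gamma$, the number $\widehat\psi(s\gamma e)$ is the mean of $\psi\circ\gamma^{-1}$ over $s^{-1}B$. Apply the Poincar\'e inequality to $\psi\circ\gamma^{-1}$ on a fixed relatively compact smooth domain containing $B$ and $s^{-1}B$, and sum over $\gamma\in\Gamma/\Gamma_e$. The domain maps to $X$ with bounded multiplicity, so \eqref{unfold} gives
\begin{equation}
\label{discrete}
\sum_{e'\in\Gamma e}|\widehat\psi(se')-\widehat\psi(e')|^2\leq c_s^2\,\|d\psi\|^2
\end{equation}
with $c_s$ independent of $\psi$.

Let $H$ be either $H_e$ or the opposite half-tree. We claim that there are $a,b\in\Gamma$ such that $aH$ and $bH$ are disjoint subsets of $H$. Replacing $g$ by $g^{-1}$ if necessary, the half-trees $g^jH$ shrink to the attracting end $g^+$ of $g$. The orbit of $g^+$ is infinite, so it contains an end $\gamma g^+$ not fixed by $g$. After multiplying $\gamma$ on the left by a high power of $g$, this is an end of $H$ different from $g^+$. Then $a=g^j$ and $b=\gamma g^j$ work for large $j$.

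It follows that the half-trees $wH$, and hence the edges $we$, are distinct for distinct positive words $w$ in $a,b$. Let $M_k$ be the mean of $\widehat\psi(we)$ over the $2^k$ words of length $k$. Then $M_0=\widehat\psi(e)$, and by Cauchy-Schwarz and \eqref{discrete},
$$
|M_{k+1}-M_k|\leq 2^{-k-1}\sum_{s=a,b}\ \sum_{|w|=k}|\widehat\psi(swe)-\widehat\psi(we)|
\leq 2^{-k/2}\max(c_a,c_b)\,\|d\psi\|.
$$
Take $o\notin H$, so that $o$ lies in none of the $wH$. By \eqref{boundary}, for large $k$ we have $M_k=0$ if $H=H_e$, and $M_k=1$ if $H$ is the opposite half-tree. Summing over $k$ in the two cases bounds both $|\widehat\psi(e)|$ and $|1-\widehat\psi(e)|$ by a fixed multiple of $\|d\psi\|$. One of these numbers is at least $1/2$.
\eop

\subsection{Integration by parts}

Part (a) of the next lemma is a well-known consequence of Gaffney's theorem \cite{Gaffney}. Part (b) is a variant of the cup product lemma of \cite{Gromov2} \cite{NR2}, in which we bound a function and not its differential.

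\begin{lemma}
\label{stokes}
Let $(M,\omega)$ be a complete K\"ahler manifold of dimension $n\geq2$.
\newline
(a)\, A harmonic function $h$ with $dh\in L^2$ is pluriharmonic.
\newline
(b)\, If $h,h'$ are pluriharmonic, $h$ is bounded and $dh'\in L^2$, then $\partial h\wedge\partial h'=0$.
\end{lemma}
{\em Proof:} In case (a) put $\lambda:=\partial h$ and $\beta:=\overline\partial\partial h$. In case (b) put $\lambda:=h\,\partial h'$ and $\beta:=\partial h\wedge\partial h'$. In both cases $\lambda$ is in $L^2$ and $\beta$ is closed. The form $\beta$ is primitive of type $(1,1)$ in (a), and of type $(2,0)$ in (b). Considering types and using the pointwise Hodge-Riemann relations, we get
$$
d\lambda\wedge\overline\beta\wedge\omega^{n-2}=\beta\wedge\overline\beta\wedge\omega^{n-2}=c\,|\beta|^2\omega^n
$$
for a constant $c\neq0$. For a compactly supported real function $\chi$, apply Stokes' theorem to $\chi^2\lambda\wedge\overline\beta\wedge\omega^{n-2}$. This gives
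$$
\|\chi\beta\|^2\leq c'\,\sup|d\chi|\cdot\|\lambda\|\cdot\|\chi\beta\|
$$
with $c'$ depending only on $n$. By completeness we can take $\chi=1$ on any given compact set with $\sup|d\chi|$ arbitrarily small. Hence $\beta=0$.
\eop

\subsection{The holomorphic one-forms}

\begin{proposition}
\label{forms}
Under Hypothesis \ref{unbounded} there are closed holomorphic one-forms $\alpha_e$ on $\Xt$, for $e\in E$, not all zero, such that
$$
\gamma^*\alpha_{\gamma e}=\alpha_e,\qquad \int_X\sum_e|\alpha_e|^2<\infty,\qquad \alpha_e\wedge\alpha_{e'}=0
$$
for all $\gamma\in\Gamma$ and $e,e'\in E$.
\end{proposition}
{\em Proof:} Take one edge $e$ in each $\Gamma$-orbit, and a sequence $\psi_j\in\Ff_e$ minimizing $\|d\psi\|$. Truncation at $0$ and $1$ preserves $\Ff_e$ and does not increase energy, so we may assume $0\leq\psi_j\leq1$. By the parallelogram law, the $d\psi_j$ converge in $L^2$ to a form orthogonal to the differentials of compactly supported functions. This form is $dh_e$, where $h_e$ is a weak-$*$ limit in $L^\infty$ of a subsequence of the $\psi_j$. By Weyl's lemma $h_e$ is a smooth harmonic function. It satisfies $0\leq h_e\leq1$ and $\|dh_e\|\leq\|du_e\|$, so it is pluriharmonic by Lemma \ref{stokes}(a).

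Put $h_{\gamma e}:=h_e\circ\gamma^{-1}$ on $\Xt$, and $\alpha_e:=\partial h_e$ for all $e\in E$. These forms are closed, holomorphic and equivariant, and by Lemma \ref{positive} they are not all zero. By \eqref{unfold} and Lemma \ref{initial}(b),
$$
\int_X\sum_e|dh_e|^2\leq\int_X\sum_e|du_e|^2<\infty.
$$
Since $\Tt$ is locally finite, $\Gamma_e\cap\Gamma_{e'}$ has finite index in $\Gamma_{e'}$. So $h_{e'}$ still has finite energy on $(\Gamma_e\cap\Gamma_{e'})\backslash\Xt$, where the bounded function $h_e$ is also defined. Lemma \ref{stokes}(b) gives $\alpha_e\wedge\alpha_{e'}=0$.
\eop

\section{Poincar\'e series}
\label{sec-poincare}

Fix an edge $e_0$ and a rational vector field $\xi$ on $\Xb$ such that $\alpha_{e_0}(\xi)$ is not identically zero. Let $D'$ be the sum of $D$ and the polar divisor of $\xi$. On the inverse image of $\Xb-D'$ in $\Xt$, put
$$
a_e:=\alpha_e(\xi),\qquad s_k:=\sum_{e\in E}a_e^{2k}\quad(k\geq1).
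$$

\begin{lemma}
\label{rational}
The series $\sum_e|a_e|^2$ converges locally uniformly, and each $s_k$ is a rational function on $\Xb$, regular outside $D'$.
\end{lemma}
{\em Proof:} For a $(1,0)$-form $\alpha$, the density $|\alpha|^2\omega^n$ is a constant multiple of $i\alpha\wedge\overline\alpha\wedge\omega^{n-1}$, which decreases when $\omega$ is replaced by $\omega_0$. So the integral in Proposition \ref{forms} is also finite for $\omega_0$.

Work in a relatively compact part of a chart of $\Xb$ where $D'$ has equation $t=0$. The vector field $t\xi$ is bounded, so $\sum_e|ta_e|^2$ is Lebesgue integrable. There is $\epsilon>0$ such that for every $z\notin D'$ the ball of radius $\epsilon|t(z)|$ around $z$ avoids $D'$. This ball lifts to $\Xt$. The mean value inequality for the holomorphic functions $ta_e$ on it gives locally uniform convergence, together with the estimate
$$
\sum_e|a_e|^2\leq c\,|t|^{-2n-2}.
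$$
Thus $s_k$ is holomorphic. It is $\Gamma$-invariant because $a_{\gamma e}(\gamma z)=a_e(z)$, and $t^{(2n+2)k}s_k$ is bounded. Hence $s_k$ is meromorphic on the projective variety $\Xb$, and so it is rational.
\eop

The power sums of a summable family of complex numbers $(b_e)$ determine its nonzero terms. Indeed, these terms are the reciprocals of the zeros of the entire function
\begin{equation}
\label{newton}
\prod_e(1-b_eT)=\exp\Big(-\sum_{k\geq1}\frac{T^k}{k}\sum_eb_e^k\Big)\qquad(|T|\mbox{ small}).
\end{equation}
In particular some $s_m$ is not identically zero. Let $U\subset\Xb-D'$ be the open set where $s_m\neq0$, and consider the regular functions
$$
f_k:=s_k^m/s_m^k\quad\mbox{on }U.
$$

\begin{lemma}
\label{dependent}
We have $df_k\wedge df_l=0$ for all $k,l$.
\end{lemma}
{\em Proof:} Where $a_{e_0}\neq0$, the relation $\alpha_e\wedge\alpha_{e_0}=0$ says that $\alpha_e=r_e\alpha_{e_0}$ with $r_e=a_e/a_{e_0}$. Both forms are closed, so $dr_e\wedge\alpha_{e_0}=0$. Since $f_k=(\sum r_e^{2k})^m/(\sum r_e^{2m})^k$, every $df_k$ is a multiple of $\alpha_{e_0}$ on this dense open set.
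\eop

\begin{lemma}
\label{fixed}
Let $Z\subset U$ be a connected complex submanifold on which all the $f_k$ are constant. Then the image of $\pi_1(Z)$ in $\Gamma$ fixes a vertex of $\Tt$.
\end{lemma}
{\em Proof:} This image is the stabilizer of a component $\widetilde Z$ of the inverse image of $Z$ in $\Xt$. On a small ball in $\widetilde Z$ choose a holomorphic $q$ with $q^m=s_m$. The power sums $s_k/q^k$ of the family $(a_e^2/q)$ are constant, because their $m$-th powers are the $f_k$. By \eqref{newton} each function $a_e^2/q$ takes only countably many values, so it is constant. Therefore
$$
w_e:=|a_e|^2/|s_m|^{1/m}
$$
is constant on $\widetilde Z$, and $w_{\gamma e}=w_e$ whenever $\gamma\widetilde Z=\widetilde Z$. The family $(w_e)$ is summable and nonzero. The edges where it attains its maximum form a nonempty finite set, invariant under the stabilizer of $\widetilde Z$.
\eop

\begin{theorem}
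\label{mainfactorization}
Under Hypothesis \ref{unbounded}, the representation $\rho$ is fibred.
\end{theorem}
{\em Proof:} The group $\pi_1(U)$ surjects onto $\Gamma$, and $g$ fixes no vertex. By Lemma \ref{fixed} with $Z=U$, some $f_k$ is nonconstant. Take its Stein factorization on a resolution of its indeterminacies, and shrink $U$. We obtain a smooth morphism $f:U\to C$ to a smooth curve, through which $f_k$ factors, and which is a topologically locally trivial fibration with connected fibres \cite[Corollaire 5.1]{Verdier}. We may also assume that $df_k$ has no zero on $U$. For a fibre $Z$, the sequence
$$
\pi_1(Z)\to\pi_1(U)\to\pi_1(C)\to1
$$
is exact, so the image $\Upsilon$ of $\pi_1(Z)$ in $\Gamma$ is a normal subgroup.

By Lemma \ref{dependent} all the $f_l$ are constant on $Z$. By Lemma \ref{fixed} the subtree of points fixed by $\Upsilon$ is nonempty. It is $\Gamma$-invariant since $\Upsilon$ is normal, so it contains the axis of $g$ and all of its translates. Hence $\rho(\Upsilon)$ fixes infinitely many points of $\pp^1(K)$, which means that $\Upsilon\subset N(\rho)$.
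\eop

\section{Integrality and rigidity}
\label{sec-integrality}

We return to complex coefficients. In view of Lemma \ref{extend}, it remains to study the following situation.

\begin{hypothesis}
\label{nonfibred}
The representation $\rho:\Gamma\to SL(2,\cc)$ is Zariski-dense, quasi-unipotent at infinity, and not fibred.
\end{hypothesis}

This forces $n\geq2$. We treat integrality first. The $p$-adic embedding used in the proof is a standard device, compare \cite[Lemma 4.1]{Tits} and \cite{Bass}.

\begin{theorem}
\label{integral}
Under Hypothesis \ref{nonfibred}, $\rho$ is integral.
\end{theorem}
{\em Proof:} Suppose that $y=\Tr\rho(g)$ is not an algebraic integer. Then for some prime $p$ there is an embedding $\qq(y)\to\overline\qq_p$ with $|y|>1$. This is clear if $y$ is algebraic, and otherwise we send $y$ to a transcendental element of $\qq_p-\zz_p$. The matrix entries of $\rho$ generate a finitely generated field. Since $\overline\qq_p$ is algebraically closed and has infinite transcendence degree, the embedding extends to that field, with image in a finite extension $K$ of $\qq_p$.

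By Lemma \ref{kernel}, the resulting representation into $SL(2,K)$ satisfies Hypothesis \ref{unbounded} and is not fibred. This contradicts Theorem \ref{mainfactorization}.
\eop

\begin{proposition}
\label{families}
Let $\rho_t:\Gamma\to SL(2,\cc)$ be an analytic family of representations, all quasi-unipotent at infinity, parametrized by a circle or a connected Riemann surface. If one member $\rho$ satisfies Hypothesis \ref{nonfibred}, then all members are conjugate.
\end{proposition}
{\em Proof:} For $\gamma\notin N(\rho)$, the set of $t$ with $\rho_t(\gamma)=\pm1$ is discrete. As $\Gamma$ is countable, $N(\rho_t)\subset N(\rho)$ for all $t$ outside a countable set. For these $t$ the representation $\rho_t$ is integral, by Lemma \ref{kernel} and Theorem \ref{integral}. Each continuous function $t\mapsto\Tr\rho_t(\gamma)$ thus has countable image, so it is constant. A representation with the same character as the irreducible representation $\rho$ is conjugate to it.
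\eop

\begin{corollary}
\label{rigid}
Under Hypothesis \ref{nonfibred}, $\rho$ is rigid.
\end{corollary}
{\em Proof:} Apply Proposition \ref{families} to the normalizations of the irreducible curves through $\rho$ in $R(\rho)$. It shows that every irreducible component through $\rho$ consists of conjugates of $\rho$. The other components are closed, invariant and disjoint from the closed orbit of $\rho$. Their images in $R(\rho)/\!/SL(2)$ are therefore closed and do not contain the class of $\rho$.
\eop

\section{Variations of Hodge structure}
\label{sec-vhs}

We follow Simpson's argument with the circle action \cite[\S4]{hbls}. A hermitian metric $h$ on a flat bundle $(V,\nabla)$ determines a unique decomposition $\nabla=\nabla^u+\theta+\theta^*$, where $\nabla^u$ is a unitary connection and $\theta$ is an ${\rm End}(V)$-valued $(1,0)$-form with adjoint $\theta^*$. The metric is {\em pluriharmonic} if
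$$
\nabla_t:=\nabla^u+t\,\theta+\overline t\,\theta^*
$$
is flat whenever $|t|=1$.

In coordinates where $D$ is given by $z_1\cdots z_l=0$, write $\theta=\sum_{j\leq l}\theta_j\,dz_j/z_j+\sum_{j>l}\theta_j\,dz_j$. The metric is {\em tame} if the characteristic polynomials of the $\theta_j$ extend holomorphically across $D$. For $j\leq l$, the roots of the $j$-th polynomial along $z_j=0$ are the {\em residual eigenvalues}. The metric is {\em pure imaginary} if they lie in $i\rr$.

\begin{theorem}
\label{metric}
(a)\, An irreducible flat bundle on $X$ has a tame pure imaginary pluriharmonic metric, unique up to a positive constant.
\newline
(b)\, Consider a flat bundle with a tame pluriharmonic metric on a punctured disc. Its residual eigenvalues $b_j+ic_j$ can be paired with the parabolic weights $\nu_j\in\rr/\zz$ of the hermitian holomorphic bundle $(V,(\nabla^u)^{0,1},h)$ in such a way that the eigenvalues of the monodromy are $\exp(-2\pi i\nu_j+4\pi c_j)$.
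\end{theorem}

Part (a) is due to Corlette \cite{Corlette} in the compact case, and to Jost-Zuo \cite{JZ} and Mochizuki in general. The statement above is in \cite[Theorem 1.1]{Mochizuki}. Part (b) is contained in the table in the synopsis of \cite{hbnc}.

For a nondegenerate hermitian form $\Psi$ on a two-dimensional complex vector space, let $\Dd(\Psi)$ be the space of maximal positive definite subspaces. It is a point if $\Psi$ is definite, and a disc in the projective line otherwise.

\begin{theorem}
\label{vhs}
Under Hypothesis \ref{nonfibred}, $\rho$ underlies a polarized complex variation of Hodge structure of weight one. In particular, $\rho$ preserves a nondegenerate hermitian form $\Psi$ for which there is a $\rho$-equivariant holomorphic map $\Xt\to\Dd(\Psi)$.
\end{theorem}
{\em Proof:} Give the flat bundle of $\rho$ a metric $h$ as in Theorem \ref{metric}(a). By uniqueness on the trivial flat bundle $\det V$, the metric $\det h$ is constant, so $\Tr\theta=0$. The monodromies $\rho_t$ of the $\nabla_t$ thus form an analytic family of representations into $SL(2,\cc)$, with $\rho_1=\rho$.

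Apply Theorem \ref{metric}(b) on discs transverse to $D$. We have $b_j=0$ by the choice of $h$, and $c_j=0$ by quasi-unipotence. So the residual eigenvalues of $\theta$, and hence those of $t\theta$, are zero. It follows that $h$ is a tame pure imaginary pluriharmonic metric for every $\nabla_t$. The parabolic weights do not depend on $t$, so every $\rho_t$ is quasi-unipotent at infinity.

By Proposition \ref{families}, applied at $t=i$, there is an isomorphism $G:(V,\nabla_i)\to(V,\nabla)$. By uniqueness of the metric we can rescale $G$ to be unitary. Comparing the decompositions of the two connections, we find that $G$ is $\nabla^u$-parallel and that $\theta G=iG\theta$. Thus $G$ has constant eigenvalues, and $\theta$ sends the eigenbundle for $\lambda$ to the one for $-i\lambda$.

If $\theta=0$, put $V^{1,0}:=V$ and $V^{0,1}:=0$. Otherwise the eigenvalues of $G$ have the form $\lambda,-i\lambda$, and we let $V^{1,0},V^{0,1}$ be the corresponding eigenbundles. In both cases the splitting is orthogonal and $\nabla^u$-parallel. The field $\theta$ sends $V^{1,0}$ to $V^{0,1}$ and kills $V^{0,1}$, while $\theta^*$ does the reverse. These are the Griffiths conditions.

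Let $\varepsilon$ act by $1$ on $V^{1,0}$ and by $-1$ on $V^{0,1}$. It anticommutes with the self-adjoint form $\theta+\theta^*$, so $\Psi(u,v):=h(\varepsilon u,v)$ is $\nabla$-flat. This gives the polarization. The subbundle $V^{1,0}$ is maximal positive for $\Psi$, and it is holomorphic because $\nabla^{0,1}=(\nabla^u)^{0,1}+\theta^*$ preserves it. It defines the required map.
\eop

{\em Proof of Theorem \ref{first}:} By Lemma \ref{extend}, $\rho$ satisfies Hypothesis \ref{nonfibred}. Apply Theorem \ref{integral}, Corollary \ref{rigid} and Theorem \ref{vhs}.
\eop

\section{Polydisk Shimura modular stacks}
\label{sec-shimura}

We recall the construction from \cite[\S9]{CS}. Let $L$ be a totally imaginary quadratic extension of a totally real number field $F$. Let $P$ be a projective $\Oo_L$-module of rank two, and $\Phi$ a nondegenerate antihermitian form on $P\otimes_{\Oo_L}L$. Write $\Uu(P,\Phi)$ for the group of automorphisms of $P$ which preserve $\Phi$. An embedding $\sigma:L\to\cc$ gives a complex vector space $P^\sigma$ with a hermitian form $i\Phi^\sigma$. The actions of $\Uu(P,\Phi)$ on the $P^\sigma$ are the {\em tautological representations}.

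Let $\Sigma$ be a set of embeddings of $L$ containing exactly one extension of each real embedding of $F$. A weight one Hodge structure on $(P,\Phi)$ is determined by its subspaces $H^{1,0}_\sigma\subset P^\sigma$ for $\sigma\in\Sigma$, which are arbitrary maximal positive subspaces. The period domain and the {\em polydisk Shimura modular stack} are therefore
$$
\Dd(P,\Phi):=\prod_{\sigma\in\Sigma}\Dd(i\Phi^\sigma),\qquad \Hhh(P,\Phi):=[\Dd(P,\Phi)/\Uu(P,\Phi)].
$$

\begin{theorem}[{\cite{BB}, \cite[Theorem 3.10]{Borel}}]
\label{borel}
The quotient of a bounded symmetric domain by a neat arithmetic group is a quasiprojective variety, and every holomorphic map to it from a smooth algebraic variety is algebraic.
\end{theorem}

Apply this to a neat normal subgroup of finite index in $\Uu(P,\Phi)$. It shows that $\Hhh(P,\Phi)$ is the quotient of a variety by a finite group, hence an algebraic DM-stack. Passing to the corresponding finite covering of $X$, it also shows that a holomorphic map $\Xt\to\Dd(P,\Phi)$, equivariant for a homomorphism $\Gamma\to\Uu(P,\Phi)$, defines an algebraic map $X\to\Hhh(P,\Phi)$.

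\section{Classification}
\label{sec-classif}

We obtain $L$, $P$ and $\Phi$ from the quaternion algebra spanned by $\rho(\Gamma)$, a construction familiar for Fuchsian and Kleinian groups \cite[Chapter 3]{MR}. The final choice of signs is made as in \cite[\S10]{CS}.

\medskip

{\em Proof of Theorem \ref{second}:} If $\rho$ is fibred, Lemma \ref{extend} applies. So assume Hypothesis \ref{nonfibred}. By Lemma \ref{kernel}, it holds for the conjugate $\rho^\tau$ under any automorphism $\tau$ of $\cc$.

{\em The field of traces.} The field $F$ generated by the traces of $\rho$ lies in a finitely generated field, so it is a number field by Theorem \ref{integral}. By Theorem \ref{vhs} each $\rho^\tau$ preserves a nondegenerate hermitian form, whence
$$
\overline{\Tr\rho^\tau(\gamma)}=\Tr\rho^\tau(\gamma^{-1})=\Tr\rho^\tau(\gamma).
$$
Every embedding of $F$ is the restriction of some $\tau$, so $F$ is totally real.

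{\em The lattice.} Let $A\subset B\subset M_2(\cc)$ be the spans of $\rho(\Gamma)$ over $\Oo_F$ and over $F$. By Burnside's theorem $\rho(\Gamma)$ contains a basis $g_1,\ldots,g_4$ of $M_2(\cc)$. The map $u\mapsto(\Tr ug_j)_j$ embeds $A$ in $\Oo_F^4$ and $B$ in $F^4$. Thus $B\otimes_F\cc=M_2(\cc)$, so $B$ is a quaternion algebra over $F$ and $A$ is an order in it. Its reduced trace and norm are $\Tr$ and $\det$. Write $\overline u:=\Tr u-u$ for its involution.

At each real place of $F$, the algebra $B$ becomes $M_2(\rr)$ or Hamilton's quaternions. Both contain traceless elements of positive norm. By weak approximation there is a traceless $b\in B$ with $\det b$ totally positive. Since $b^2=-\det b$, the subfield $L:=F(b)$ of $B$ is a totally imaginary quadratic extension of $F$, on which the involution is complex conjugation.

View $B$ as a two-dimensional $L$-vector space by right multiplication, and put $P:=A\cdot\Oo_L$. This $\Oo_L$-module is finitely generated and torsion-free of rank two, hence projective. The group $\Gamma$ acts on it by left multiplication. For $\sigma:L\to\cc$, the space $P^\sigma$ is a two-dimensional module over $B\otimes_{F,\sigma}\cc\cong M_2(\cc)$, so its character is $\sigma\circ\Tr\rho$. Therefore $P^\sigma\cong\rho^\tau$ for any $\tau$ extending $\sigma|_F$. By Theorem \ref{vhs}, $P^\sigma$ carries an invariant nondegenerate hermitian form $\Psi_\sigma$, with an equivariant holomorphic map $\Xt\to\Dd(\Psi_\sigma)$.

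{\em The polarization.} Let ${\rm pr}:B\to L$ be the orthogonal projection for the trace form. It is $L$-linear on both sides and commutes with the involution. Hence
$$
\Phi_0(u,v):=b\,{\rm pr}(\overline v u)
$$
is a nonzero antihermitian form on $B$. It is $\Gamma$-invariant because $\overline{\rho(\gamma)}\rho(\gamma)=1$. By Schur's lemma, $i\Phi_0^\sigma=r_\sigma\Psi_\sigma$ with $r_\sigma\in\rr^*$. In particular $\Phi_0$ is nondegenerate.

Fix $\Sigma$ as in \S\ref{sec-shimura}. By weak approximation choose $\lambda\in F$ with $\sigma(\lambda)r_\sigma>0$ for all $\sigma\in\Sigma$, and put $\Phi:=\lambda\Phi_0$. Then $\Dd(i\Phi^\sigma)=\Dd(\Psi_\sigma)$ for $\sigma\in\Sigma$.

The product of the maps $\Xt\to\Dd(\Psi_\sigma)$ is now a holomorphic map $\Xt\to\Dd(P,\Phi)$, equivariant for $\Gamma\to\Uu(P,\Phi)$. By \S\ref{sec-shimura} it defines an algebraic map $X\to\Hhh(P,\Phi)$. If $\eta\in\Sigma$ extends the inclusion $F\subset\cc$, the pullback of the tautological representation $P^\eta$ is $\rho$.
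\eop

\section{Questions}

The one-dimensionality of the tree is used to make $h_e$ bounded, and this is what forces the forms $\alpha_e$ to be proportional. Is there a similar linear construction for the building of $SL(r)$, giving forms which span a space of dimension at most $r-1$ at each point?

The only nonlinear analysis left in the proof is in Theorem \ref{metric}. Can Theorem \ref{vhs} also be obtained from harmonic functions, using the action of $SL(2,\cc)$ on $\pp^1(\cc)$ in place of the action on the ends of the tree?

\end{document}
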